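\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[textwidth=15cm,textheight=22.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{pff}[1][Proof]{\noindent{\bf #1:}}{\hfill $\Box$\vspace*{0.2cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\BF}{\mathrm{BF}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}

\title{A phase transition in model selection with the conjugate prior\\ for discrete hierarchical log-linear models}
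\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Diaconis--Ylvisaker conjugate prior was brought to hierarchical log-linear models so that decomposable and nondecomposable models could be compared through their posterior probabilities. We determine how many observations this comparison needs to find the true model among the models of bounded degree on $p$ variables. If the interactions are weak, order $\log p$ observations suffice, although the true model has at least $p$ parameters. For binary pairwise models with degree at most $\Delta$ and interactions at most $\beta$, there is a phase transition at the Gibbs uniqueness threshold $(\Delta-1)\tanh\beta=1$. Below it, order $\log p$ observations suffice, provided that $\Delta$ or the girth of the true graph is large. Above it, for all $\Delta\ge3$ and all girths, the worst-case sample size has order $p^2/\log p$ under the usual sparsity priors on models, and order $p$ under the best possible prior on models. The exact posterior is then exponentially less efficient than known polynomial-time procedures. The proofs rest on an inequality that bounds all Bayes factors at once by the predictive marginals of the true model.

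\vspace{.4cm}
Keywords: hierarchical log-linear models, conjugate prior, Bayes factor, selection consistency, Ising model, phase transition.

\vspace{.4cm}
AMS 2020 Subject classifications. Primary 62H17, 62F15; Secondary 62H22, 82B20.
\end{abstract}

\section{Introduction}

Suppose that $n$ individuals are cross-classified by $p$ discrete variables and that the cell probabilities of the table follow an unknown hierarchical log-linear model. A Bayesian analysis puts a prior on the models and a prior on the parameters of each model, and ranks the models by posterior probability. We ask how large $n$ must be for this ranking to find the true model when $p$ is large and each variable interacts with a bounded number of others.

For decomposable models the standard parameter prior is the hyper Dirichlet of Dawid and Lauritzen (1993). Liu and Massam (2006) and Massam, Liu and Dobra (2009) extended it to all hierarchical models, as the conjugate prior of Diaconis and Ylvisaker (1979) on the log-linear parameters. Their purpose was to make nondecomposable models comparable with decomposable ones, and Dobra and Massam (2010) used the prior to search large model spaces. Letac and Massam (2012) described the Bayes factors for fixed data when the prior weight tends to zero.

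Much less is known about whether the selected model is the right one. For fixed $p$, consistency follows from the Laplace approximation (Haughton, 1988). Normal approximations in growing dimension (Ghosal, 2000) need far more observations than parameters. When $p$ exceeds $n$, Bayesian selection has been analysed for families with explicit marginal likelihoods, such as directed or decomposable Gaussian models (Cao, Khare and Ghosh, 2019; Lee and Cao, 2021). For discrete undirected models it has been analysed after replacing the likelihood by a pseudo-likelihood (Barber and Drton, 2015; Bhattacharyya and Atchad\'e, 2019). We know of no such result, positive or negative, for the exact posterior over nondecomposable log-linear models.

The benchmark is $n\asymp\log p$. No procedure does better (Santhanam and Wainwright, 2012), and polynomial-time procedures attain it for bounded degree and interactions of any fixed size (Bresler, 2015; Vuffray et al., 2016; Klivans and Meka, 2017). Bento and Montanari (2009) showed that certain fast algorithms break down when correlations have long range, at a point related to the phase transition of the Ising model but different from it. One might expect the exact posterior, which takes no computational shortcut, to be free of such problems.

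We show that it is not, and we find the sample size that it needs. Under weak dependence the posterior attains the benchmark, for hierarchical models of any bounded degree. For Ising models with degree at most $\Delta$ and interactions at most $\beta$, the order of the worst-case sample size is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & $(\Delta-1)\tanh\beta<1$ & $(\Delta-1)\tanh\beta>1$\\ \hline
prior odds $p^{-\gamma}$ per parameter, $\gamma$ large & $\log p$ & $p^2/\log p$\\
best prior on the models & $\log p$ & $p$\\
best procedure (known) & $\log p$ & $\log p$
\end{tabular}
\end{center}
Our entries in the first column require $\Delta$ or the girth of the true graph to be large. Thus the transition is located exactly, for every $\Delta\ge3$, on graphs of large girth, and it is located at $\beta=(1+o(1))/\Delta$ on arbitrary graphs. The failure in the second column is of the kind found by Neyman and Scott (1948). Each of many nuisance parameters creates a bias of order $1/n$, and long-range order adds these biases up on a single false edge.

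In \S2 we fix the notation and state the results. In \S3 we reduce all Bayes factors to the predictive marginals of the true model. We estimate these marginals under weak dependence in \S4 and under arbitrary dependence in \S5. In \S6 we construct the models on which selection fails. The longer proofs of lemmas are in the Appendix.

\section{The log-linear model and the selection problem}
\subsection{The parametrization}

Let $V$ be the set of $p$ variables. Variable $v$ takes its values in $\cI_v=\{0,1,\ldots,|\cI_v|-1\}$, with $2\le|\cI_v|\le\ell$, and $\cI=\times_v\cI_v$ is the set of cells. For a nonzero $j\in\cI$ let $S(j)=\{v:j_v\ne0\}$ and
$$T_j(x)=\prod_{v\in S(j)}\big(1\{x_v=j_v\}-1\{x_v=0\}\big),\qquad x\in\cI .$$
The constant and the $T_j$ with $S(j)\subseteq D$ form a basis of the functions of $x_D$. Each $T_j$ is bounded by $1$ and sums to zero over $x_v$ for $v\in S(j)$.

A hierarchical model is a family $\mathcal D$ of nonempty subsets of $V$ that contains the singletons and is closed under taking nonempty subsets. Its maximal elements are its generators. As in Letac and Massam (2012), we identify the model with $J=\{j:S(j)\in\mathcal D\}$. Its distributions are
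$$P_\theta(x)=|\cI|^{-1}\exp\{\theta\cdot T(x)-\psi(\theta)\},\qquad\theta\in\R^J,$$
where $\theta_j=0$ for $j\notin J$. We put $\mu_j(\theta)=E_\theta T_j$ for all $j$, and $H(\theta)=\Cov_\theta(T_j,\,j\in J)=\nabla^2\psi(\theta)$. The graph of a set of indices joins two variables if they lie in a common $S(j)$. The degree of the set is the maximum degree of this graph.

For binary variables we code the levels as $\pm1$, so that $T_j=\prod_{v\in S(j)}x_v$. The Ising model on a graph $G$ is the hierarchical model made of the vertices and edges of $G$, and we denote it by $G$ as well. Its main effects are called fields and its interactions are called couplings.

\subsection{The conjugate prior and the posterior probability of a model}

We use the conjugate prior whose fictive table has equal cell counts and fixed total $\alpha>0$. Its density on $\R^J$ is proportional to $\prod_xP_\theta(x)^{\alpha/|\cI|}$, so it equals $I_J^{-1}e^{-\alpha\psi(\theta)}$ for a constant $I_J$. Up to a linear change of parameter, this is the prior proposed by Liu and Massam (2006, \S5.1) for the absence of prior information, with their total count $1$ replaced by $\alpha$. Given independent observations $X_1,\ldots,X_n$, put
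$$N=n+\alpha,\qquad m_j=\frac1N\sum_{i=1}^nT_j(X_i),\qquad U(\theta)=N\{\psi(\theta)-\theta\cdot m\},\qquad Z_J=\int_{\R^J}e^{-U}.$$
The posterior density in model $J$ is $e^{-U}/Z_J$, and the Bayes factor is
$$\BF(J,J')=\frac{Z_J/I_J}{Z_{J'}/I_{J'}}.$$
The candidates form an arbitrary family $\cM$ of hierarchical models of degree at most $\Delta$. A prior $\Pi$ on $\cM$ gives $\Pi(J\mid X)\propto\Pi(J)Z_J/I_J$. We write $\Pi_\tau$ for the prior $\Pi_\tau(J)\propto e^{-\tau|J|}$. The uniform prior is $\tau=0$ and the usual sparsity prior is $\tau=\gamma\log p$.

\subsection{The results}

Fix $h_0\ge0$, $\beta>0$ and $0<\kappa\le\min(\beta,1)$. A pair $(J^*,\theta^*)$ with $J^*\in\cM$ and $\theta^*\in\R^{J^*}$ is {\it admissible} if its main effects are at most $h_0$ in absolute value, its interactions are at most $\beta$ in absolute value, and each generator $D$ with $|D|\ge2$ has an index $j$ with $S(j)=D$ and $|\theta^*_j|\ge\kappa$.

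Throughout, $p\to\infty$ and $n=n(p)\to\infty$, while $\ell,\Delta,h_0,\beta,\kappa,\alpha$ are fixed. We say that selection {\it succeeds} on a class of admissible pairs if
$$\inf_{(J^*,\theta^*)}E_{\theta^*}\,\Pi(J^*\mid X)\to1,$$
and that it {\it fails} if this infimum tends to $0$.

\begin{theorem}\label{general}
There is $\beta_0=\beta_0(\ell,\Delta,h_0)>0$ with the following property. Let $\gamma$ be a sufficiently large constant, and let $C_1$ be sufficiently large given $\gamma$. Then selection succeeds on the class of all admissible pairs in each of these cases:
\begin{enumerate}
\item[(a)] $\beta\le\beta_0$, $\Pi=\Pi_{\gamma\log p}$ and $n\ge C_1\log p$;
\item[(b)] $\beta$ is arbitrary, $\Pi=\Pi_{\gamma\log p}$ and $n\log p/p^2\to\infty$;
\item[(c)] $\beta$ is arbitrary, $\Pi=\Pi_{\gamma p}$ and $n\ge C_1p$.
\end{enumerate}
\end{theorem}

The second theorem locates the end of regime (a) and shows that the orders in (b) and (c) cannot be improved.

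\begin{theorem}\label{transition}
Let the variables be binary, let $\Delta\ge3$, and let $\cM$ contain all Ising models of degree at most $\Delta$. Fix $g\ge3$ and consider the admissible pairs for which $J^*$ is an Ising model on a graph of girth at least $g$. Put $\lambda=(\Delta-1)\tanh\beta$.
\begin{enumerate}
\item[(a)] Let $\lambda<1$. There is $g_0=g_0(\lambda,h_0)$ such that, if $\max(\Delta,g)\ge g_0$, selection with $\Pi_{\gamma\log p}$ succeeds for $n\ge C_1\log p$. Here $\gamma$ and then $C_1$ are sufficiently large constants.
\item[(b)] Let $\lambda>1$. There is $\kappa_0=\kappa_0(\Delta,\beta,g,\alpha)>0$ such that the following holds for $\kappa\le\kappa_0$. If $n\le p$, selection fails for every choice of the priors $\Pi$, which may depend on $p$ and $n$. For each $\gamma\ge0$ there is $c_\gamma>0$ such that selection with $\Pi_{\gamma\log p}$ fails if $n\le c_\gamma p^2/\log p$.
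\end{enumerate}
\end{theorem}

The choice $g=3$ puts no restriction on the true graph, and the girth of the competing models is never restricted.

In the proofs, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\ell,\Delta,h_0,\beta,\alpha,g$ and on the constant $L$ of \S4, but not on $p,n,\kappa,\gamma$. We work along an arbitrary sequence of true pairs, and ``with high probability'' means with probability tending to one. We write $P_*,E_*,\mu^*,H_*$ for the values at $\theta^*$. The posterior in the true model is $\nu$, and $\av{\cdot}$ is the expectation under $\nu$. Finally,
$$\cK(\theta)=\KL(P_*,P_\theta),\qquad \rho(t)=\min(t^2,|t|),\qquad \cJ=\{j:|S(j)|\le\Delta+1\}.$$
All candidates lie in $\cJ$, and $|\cJ|\le Cp^{\Delta+1}$. By Hoeffding's inequality, with high probability,
\begin{equation}\label{hoeffding}
\max_{j\in\cJ}|m_j-\mu_j^*|\le C\sqrt{\log p/N}.
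\end{equation}

\section{The Bayes factors}
\subsection{Preliminary results}

The first lemma is a form of the strong convexity of the log-partition function (compare Anshu et al., 2021). It matters here that $\theta'$ need not be bounded.

\begin{lemma}\label{kl}
Let $J$ be a set of indices of degree at most $2\Delta$. For $\theta,\theta'\in\R^J$,
$$\KL(P_\theta,P_{\theta'})\ge w(\theta)\sum_{j\in J}\rho(\theta_j'-\theta_j),\qquad w(\theta)=ce^{-C\|\theta\|_\infty}.$$
In particular $H(\theta)\succeq w(\theta)I$.
\end{lemma}
\begin{pff}
Put $u=\theta'-\theta$. Let the block $B_v$ consist of $v$ and its neighbours, and fix $x$ outside $B_v$. Under $P_\theta$, each value of $x_{B_v}$ has conditional probability at least $\pi=ce^{-C\|\theta\|_\infty}$. Let $f$ be the function $u\cdot T$ of $x_{B_v}$, centred under this conditional law, and let $M=\|f\|_\infty$. Every $S(k)$ that contains $v$ lies in $B_v$. So, if $v\in S(j)$, the coefficient of $T_j$ in $f$ is $u_j$, and $M\ge c|u_j|$.

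The divergence between the two conditional laws is $\Lambda(1)$, where $\Lambda(s)=\log Ee^{sf}$. If $M\le1$, the inequality $e^y\ge1+y+y^2/3$ on $[-1,1]$ gives $\Lambda(1)\ge\pi M^2/6$. If $M>1$, convexity gives $\Lambda(1)\ge M\Lambda(1/M)\ge\pi M/6$. Hence $\Lambda(1)\ge c\pi\sum_{j:v\in S(j)}\rho(u_j)$.

Colour $V$ with a bounded number of colours so that vertices of the same colour are at distance at least $4$. Given the variables outside the blocks of one colour, these blocks are independent under both laws. By the chain rule, $\KL(P_\theta,P_{\theta'})$ is at least the expected sum of their conditional divergences. Now average over the colours.
\end{pff}

Taking $\theta=0$ shows that $\psi$ grows at least linearly, and so does $U\ge\alpha\psi-n\log|\cI|$. We may therefore integrate by parts. Since $\partial_jU=N(\mu_j-m_j)$, we obtain for $j,k\in J^*$
\begin{equation}\label{parts}
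\av{\mu_j}=m_j,\qquad \Cov_\nu(\mu_j,\mu_k)=\av{H_{jk}}/N,\qquad \av{\theta_j\,\partial_jU}=1 .
\end{equation}
The first identity is the linearity property of Diaconis and Ylvisaker (1979). It says that the predictive distribution reproduces the smoothed marginals inside the model. Outside the model there are discrepancies
$$\delta_j=\av{\mu_j}-m_j,\qquad \delta=\max_{j\in\cJ}|\delta_j|,$$
and we will see that they govern selection. We first deal with the prior normalising constants.

\begin{lemma}\label{prior}
If $J$ and $J'$ have degree at most $\Delta$, then $|\log I_J-\log I_{J'}|\le C|J\triangle J'|$.
\end{lemma}
\begin{pff}
It is enough to remove one index $j$ from a set $J$, hierarchical or not. The ratio $I_{J\setminus j}/I_J$ is the marginal prior density of $\theta_j$ at $0$. The logarithm of this density is $\alpha$-Lipschitz. So the ratio is at most $C$, and it is at least $c$ if the prior mean of $|\theta_j|$ is at most $C$.

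Take $v\in S(j)$ and let $f=\sum\theta_kT_k$, summed over the boundedly many $k\in J$ for which $S(k)$ meets $B_v$. Given $x$ outside $B_v$, the law of $x_{B_v}$ is proportional to $e^f$. Its entropy is at most $C$, so the conditional mean of $f$ is at least $\max f-C$. Since $f$ sums to zero over $x_{B_v}$, we have $\max f\ge c\|f\|_\infty\ge c|\theta_j|$, as in Lemma \ref{kl}. Therefore $c|\theta_j|-C\le\sum\theta_k\mu_k(\theta)$. By integration by parts, each $\theta_k\mu_k(\theta)$ has prior mean $1/\alpha$.
\end{pff}

\subsection{Comparison with the true model}

The next lemma takes the place of the Laplace approximation. Its error depends only on the number of parameters that are removed, and not on the dimension. The proof adapts the transport argument for above-tangent inequalities (Cordero-Erausquin, 2002; see also Cordero-Erausquin and Klartag, 2015).

\begin{lemma}\label{transport}
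Let $J^*=B\cup R$ be a partition with $B\neq\emptyset$. Let $A$ be disjoint from $J^*$, with $J^*\cup A$ of degree at most $2\Delta$. For every $t\in\R^{R\cup A}$,
$$\frac1{Z_{J^*}}\int_{\R^B}e^{-U(y,t)}dy\le(2N)^{|R|/2}\exp\Big\{-N\sum_{j\in A}\delta_jt_j-N\sum_{j\in R\cup A}\av{w(\theta)\rho(t_j-\theta_j)}\Big\}.$$
\end{lemma}
\begin{pff}
Fix $r\in\R^R$ and write $\theta=(y,r,0)$, $W(y)=U(y,r,0)$ and $W'(y)=U(y,t)$. Let $Z(r)$ and $Z'$ be the integrals of $e^{-W}$ and $e^{-W'}$. Since
$U(\theta')-U(\theta)-\nabla U(\theta)\cdot(\theta'-\theta)=N\,\KL(P_\theta,P_{\theta'})$,
Lemma \ref{kl} gives, for all $y,y'$,
$$W'(y')\ge W(y)+\nabla W(y)\cdot(y'-y)+h(\theta),\qquad h(\theta)=\sum_{j\in R\cup A}\big\{\partial_jU(\theta)(t_j-\theta_j)+Nw(\theta)\rho(t_j-\theta_j)\big\}.$$
Let $\mathsf T$ be the increasing triangular (Knothe) map that carries $e^{-W}/Z(r)$ to $e^{-W'}/Z'$. It is $C^1$, because both densities are smooth and positive, decay exponentially and have bounded logarithmic gradient. Put $\xi(y)=\mathsf T(y)-y$. The Jacobian is triangular with positive diagonal, so $\log\det D\mathsf T\le\dv\xi$. The change of variables formula gives, at every $y$,
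$$\log Z(r)-\log Z'=W'\circ\mathsf T-W-\log\det D\mathsf T\ge h+\nabla W\cdot\xi-\dv\xi .$$
Integrate against $\chi(y/s)e^{-W}/Z(r)$, where $\chi\geq 0$ is a smooth cutoff equal to $1$ near $0$. After integration by parts the last two terms contribute $O(1/s)$, since $\xi$ is integrable. Let $s\to\infty$ and then average over $r$ under $\nu$. We obtain $\log Z'\le\av{\log Z(\theta_R)}-\av h$. By (\ref{parts}),
$$\av h=-|R|+N\sum_{j\in A}\delta_jt_j+N\sum_{j\in R\cup A}\av{w(\theta)\rho(t_j-\theta_j)}.$$

It remains to bound the marginal density $Z(r)/Z_{J^*}$. We have $\partial_j^2U\le N$. Integrating out other coordinates only subtracts a variance, so every marginal density $f$ of $\nu$ has $\partial_j^2\log f\ge-N$. A density on $\R$ with this property is at most $\sqrt{N/2\pi}$. Applying this to successive conditional densities gives $Z(r)/Z_{J^*}\le(N/2\pi)^{|R|/2}$. The lemma follows, since $e^2/2\pi\le2$.
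\end{pff}

\begin{cor}\label{tails}
Let $\tilde\theta$ be the vector of coordinate medians of $\nu$. If $\nu(\|\theta-\theta^*\|_\infty\le1)\ge3/4$, then
$$\nu(\|\theta-\tilde\theta\|_\infty>t)\le Cp\,e^{-cN\rho(t)}\qquad\mbox{for all }t>0.$$
\end{cor}
\begin{pff}
Take $A=\emptyset$ and $R=\{j\}$. With $\nu$-probability at least $1/4$, we have $w(\theta)\ge c$ and $\tilde\theta_j$ lies between $\theta_j$ and $t$. So the density of $\theta_j$ at $t$ is at most $\sqrt{2N}\exp\{-cN\rho(t-\tilde\theta_j)\}$. Integrate, and sum over the at most $Cp$ indices of $J^*$.
\end{pff}

\begin{prop}\label{bf}
(a) Suppose that $\nu(\|\theta-\theta^*\|_\infty\le\kappa/2)\ge1/2$ and $\delta\le c$. Then, for all $J\in\cM$,
$$\log\BF(J,J^*)\le|J\setminus J^*|\,(C+CN\delta^2)+|J^*\setminus J|\,(C\log 2N-c\kappa^2N).$$
(b) If $J=J^*\cup\{j\}\in\cM$ with $j\notin J^*$, then $\BF(J,J^*)\ge cN^{-1/2}\exp(N\delta_j^2/2)$.
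\end{prop}
\begin{pff}
(a) Apply Lemma \ref{transport} with $A=J\setminus J^*$, $R=J^*\setminus J$ and $t_R=0$, and integrate over $t_A$. Since $\av w\ge c$, each $j\in A$ contributes a factor at most $\int\exp\{N\delta|t|-cN\rho(t)\}dt\le Ce^{CN\delta^2}$. If $j\in R$, every generator of $J^*$ that contains $S(j)$ is missing from $J$. A generator contains boundedly many indices, so at least $c|R|$ indices of $R$ have $|\theta^*_j|\ge\kappa$. For these, $\av{w\rho(\theta_j)}\ge c\kappa^2$. Lemma \ref{prior} completes the bound.

(b) The function $\Phi(t)=-\log\int_{\R^{J^*}}e^{-U(y,t)}dy$ satisfies $\Phi'(0)=N\delta_j$ and $\Phi''\le N$. Hence $Z_J/Z_{J^*}\ge\int\exp(-N\delta_jt-Nt^2/2)\,dt$, and we use Lemma \ref{prior} again.
\end{pff}

\begin{cor}\label{select}
Let $\omega=\omega(p)\ge\log p$. Suppose that, with high probability, $N\delta^2\le C\omega$ and $\nu(\|\theta-\theta^*\|_\infty\le\kappa/2)\ge1/2$. If $\gamma$ and then $C_1$ are large enough and $n\ge C_1\omega$, then $\Pi_{\gamma\omega}(J^*\mid X)\to1$ in probability.
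\end{cor}
\begin{pff}
By Proposition \ref{bf}(a), the posterior odds of $J$ against $J^*$ are at most $p^{-(\Delta+2)|J\triangle J^*|}$. Their sum over $J\ne J^*$ is at most $(1+p^{-\Delta-2})^{|\cJ|}-1$, which tends to $0$.
\end{pff}

\section{The posterior under weak dependence}

The condition that we need concerns the true distribution only.

\begin{definition}
Let $L\ge1$. The pair $(J^*,\theta^*)$ is $L$-stable if the following hold for all $u\in\R^{J^*}$ with $\|u\|_\infty=1$.
\begin{enumerate}
\item[(S1)] For $j\in\cJ$, the first and second derivatives of $\mu_j$ in the direction $u$ are bounded by $L$ on $\{\theta\in\R^{J^*}:\|\theta-\theta^*\|_\infty\le1/L\}$.
\item[(S2)] $\|H_*u\|_\infty\ge1/L$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{hot}
There is $\beta_0=\beta_0(\ell,\Delta,h_0)>0$ such that, if $\beta\le\beta_0$, all admissible pairs are $L$-stable for some $L=L(\ell,\Delta,h_0)$.
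\end{lemma}

\begin{lemma}\label{unique}
Let $\lambda<1$. There is $g_0=g_0(\lambda,h_0)$ such that, if $\max(\Delta,g)\ge g_0$, all pairs of Theorem \ref{transition} are $L$-stable for some $L=L(\lambda,\Delta,h_0)$.
\end{lemma}

Both lemmas are proved in the Appendix. The first is standard in substance: Haah, Kothari and Tang (2022) use a bound like (S2) at high temperature. The work in the second is to keep (S2) up to the threshold.

\begin{prop}\label{stable}
Let $(J^*,\theta^*)$ be $L$-stable and put $\epsilon=\max_{j\in\cJ}|m_j-\mu^*_j|+\sqrt{\log p/N}$. If $\epsilon\le c$, then
$$\av{\|\theta-\theta^*\|_\infty^2}\le C\epsilon^2\qquad\mbox{and}\qquad\delta\le C\epsilon .$$
\end{prop}
\begin{pff}
Put $r=1/(2L^2)$ and let $\|\theta'-\theta^*\|_\infty\le r$. From (S1), (S2), Taylor's formula and $|\mu_j|\le1$, we have for all $\theta\in\R^{J^*}$
\begin{equation}\label{bilip}
\max_{j\in\cJ}|\mu_j(\theta)-\mu_j(\theta')|\le C\|\theta-\theta'\|_\infty,\qquad \|\theta'-\theta^*\|_\infty\le2L\max_{j\in J^*}|\mu_j(\theta')-\mu^*_j| .
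\end{equation}

For $s\ge0$ let $\nu_s\propto e^{-s\cK}\nu$. This is the conjugate law with $N$ replaced by $N+s$ and $m$ by $(Nm+s\mu^*)/(N+s)$, so (\ref{parts}) and Corollary \ref{tails} apply to it. The function $F(s)=\nu_s(\|\theta-\theta^*\|_\infty\le r)$ is continuous, and it tends to $1$ as $s\to\infty$ by Lemma \ref{kl}.

Suppose that $F(s)\ge3/4$. The median vector $\tilde\theta$ of $\nu_s$ is then within $r$ of $\theta^*$, and Corollary \ref{tails} gives $\int\|\theta-\tilde\theta\|^2_\infty\,d\nu_s\le C\epsilon^2$. For $j\in J^*$, the mean of $\mu_j$ under $\nu_s$ is within $\epsilon$ of $\mu_j^*$ by (\ref{parts}), and within $C\epsilon$ of $\mu_j(\tilde\theta)$ by (\ref{bilip}). The second inequality in (\ref{bilip}) now gives $\|\tilde\theta-\theta^*\|_\infty\le C\epsilon$. Hence $\int\|\theta-\theta^*\|_\infty^2\,d\nu_s\le C\epsilon^2$, and $F(s)\ge9/10$ if $\epsilon$ is small.

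Thus $F$ takes no value in $[3/4,9/10)$. It follows that $F(0)\ge9/10$, so the moment bound holds for $\nu_0=\nu$. The bound on $\delta$ follows from (\ref{bilip}) with $\theta'=\theta^*$.
\end{pff}

\begin{pff}[Proof of Theorems \ref{general}(a) and \ref{transition}(a)]
The true pair is stable by Lemma \ref{hot} or \ref{unique}. By (\ref{hoeffding}), $\epsilon^2\le C\log p/N\le C/C_1$ with high probability. Proposition \ref{stable} and Markov's inequality give the hypotheses of Corollary \ref{select} with $\omega=\log p$.
\end{pff}

\section{The posterior under arbitrary dependence}

Without stability, $H_*$ may have eigenvalues of order $p$. The next two lemmas use no upper bound on $H_*$ other than its trace.

\begin{lemma}\label{contraction}
If $p\le cn$ then, with high probability, $\av{\cK^2}\le C(p/N)^2$.
\end{lemma}
\begin{pff}
All vectors are indexed by $J^*$. Put $d=|J^*|$, so that $p\le d\le Cp$, and put $u=\theta-\theta^*$ and $\xi=N^{-1}\sum_i(T(X_i)-\mu^*)$. Then $E|\xi|^2\le d/N$. Write $\xi=\xi_1+\xi_2$, where $\xi_1$ is the projection on the eigenvectors of $H_*$ with eigenvalue above $d^{3/4}$.

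The covariance $H_2$ of the remaining part of $T$ has $\tr H_2^2\le d^{7/4}$. Expanding $|\xi_2|^2$ as a double sum over the observations gives $\Var|\xi_2|^2\le C(d^2/N^3+d^{7/4}/N^2)$. So, with high probability, $\xi_2'=\xi_2-\alpha\mu^*/N$ has $|\xi'_2|^2\le3d/N$. Its coordinates are then small, and Lemma \ref{kl} gives $\xi_2'\cdot u\le\cK/4+Cd/N$ for all $u$.

Next let $f=\xi_1^{\top}H_*^{-1}(T-\mu^*)$. With high probability, $\|f\|_\infty\le2d^{-1/4}|\xi|\le\sqrt{d/N}\le1/4$. Then $Q=(1+4f)P_*$ is a probability, and $\KL(Q,P_*)\le16d/N$. Since $\cK=\log E_*e^{u\cdot(T-\mu^*)}$, the entropy inequality gives
$$4\xi_1\cdot u=E_Q[u\cdot(T-\mu^*)]\le\cK+16d/N .$$
Together these bounds give $U(\theta)-U(\theta^*)=N\{\cK-(\xi_1+\xi_2')\cdot u\}\ge N\cK/2-Cd$.

Let $\hat\theta$ minimise $U$. By convexity, $U(\hat\theta+y/2)-U(\hat\theta)\le\{U(\hat\theta+y)-U(\hat\theta)\}/2$, and a change of scale gives $\av{e^{(U-U(\hat\theta))/2}}\le2^d$. Hence $\av{e^{N\cK/4}}\le e^{Cd}$, which implies the claim.
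\end{pff}

\begin{lemma}\label{quadratic}
If $n\log p/p^2\to\infty$ then, with high probability, $N\delta^2\le C\log p$.
\end{lemma}
This lemma is proved in the Appendix.

\vspace{2mm}
\begin{pff}[Proof of Theorem \ref{general}(b) and (c)]
By Lemma \ref{kl}, $\cK\le c\kappa^2$ implies $\|\theta-\theta^*\|_\infty\le\kappa/2$. By Lemma \ref{contraction}, this event has $\nu$-probability at least $1/2$ with high probability when $n\ge C_1p$. Part (b) follows from Lemma \ref{quadratic} and Corollary \ref{select} with $\omega=\log p$. For (c), Pinsker's inequality gives $|\mu_j(\theta)-\mu_j^*|\le\sqrt{2\cK}$. So $N\delta^2\le Cp$ by Lemma \ref{contraction} and (\ref{hoeffding}), and we take $\omega=p$.
\end{pff}

\section{The failure of selection above the threshold}

In this section $t=\tanh\beta$ and $(\Delta-1)t>1$. We join two ordered ferromagnets by many small graphs, which we call links. At the true parameter a link transmits no dependence. Under the posterior it transmits a dependence of order $1/n$, whose average has the same sign for all links.

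\subsection{The construction}

\begin{lemma}\label{base}
For every large $q$ there is a graph $G_0$ with at most $Cq$ vertices, degree at most $\Delta$ and girth at least $g$, with a vertex $o$ of degree $1$ and a set $M$ of vertices of degree $2$, such that the following holds. In the Ising model on $G_0$ with zero fields and all couplings $\beta$, the correlations $r_v=E[x_ox_v]$ satisfy $\sum_{v\in M}r_v^4\ge cq$.
\end{lemma}
\begin{pff}
Choose $s\in(0,1)$ with $t'=(1-s)t+st^2>1/(\Delta-1)$. Bond percolation with parameter $t'$ on a random $\Delta$-regular graph has a cluster of linear size with probability tending to one (Goerdt, 2001). The girth of this graph is at least $g$ with probability bounded below (Bollob\'as, 1980). So there is a $\Delta$-regular graph on $2q$ vertices, of girth at least $g$, in which $t'$-percolation has a cluster of $cq$ vertices with probability at least $1/2$.

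Subdivide each edge by a midpoint, independently with probability $s$, and percolate with parameter $t$. The original edges are entirely open independently with probability $t'$. Given that it is entirely open, an edge has a midpoint with probability at least $st^2$. So the expected number of connected pairs of midpoints is at least $cq^2$. Hence, for some subdivision and some midpoint $u$, the expected number of other midpoints connected to $u$ is at least $cq$. Attach a new vertex $o$ to $u$, and let $M$ be the set of the other midpoints.

An Ising correlation is a connection probability in the random-cluster measure, and that measure dominates percolation with parameter $\tanh\beta$ (Grimmett, 2006, Theorems 1.16 and 3.21). Thus $r_v\ge0$ and $\sum_Mr_v\ge cq$. Since $|M|\le\Delta q$, H\"older's inequality concludes.
\end{pff}

A {\it link} between two terminals $a$ and $b$ is built from two cycles $\Gamma_1,\Gamma_2$ of length $2g$, each with two opposite vertices marked. Three further edges, the bridges, join $a$ to the first marked vertex of $\Gamma_1$, the second marked vertex of $\Gamma_1$ to the first of $\Gamma_2$, and the second of $\Gamma_2$ to $b$. The parameter $\eta$ of the link consists of its couplings and of the fields on the two cycles. Let $T^\circ$ be the corresponding vector of statistics. At the value $\eta^*$ the fields vanish, one edge of each cycle has coupling $-\beta$, and all other couplings are $\beta$. Summing over the variables of the two cycles, write
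\begin{equation}\label{link}
\log\sum e^{\eta\cdot T^\circ}=\Lambda_{ab}(\eta)=\phi_0(\eta)+a\phi_1(\eta)+b\phi_2(\eta)+ab\,\phi(\eta),\qquad a,b=\pm1 .
\end{equation}
The gradient and Hessian of $\Lambda_{ab}$ are the conditional mean and covariance of $T^\circ$ given the terminals. By symmetry, $\phi_1=\phi_2=0$ whenever the fields vanish. Put $A=\nabla^2\phi_0(\eta^*)$ and $B=\nabla^2\phi(\eta^*)$.

\begin{lemma}\label{linklemma}
We have $\phi(\eta^*)=0$ and $\nabla\phi(\eta^*)=0$. For $0\le r\le t$, we have $A+rB\succeq cI$ and
$$\tr\{B(A+rB)^{-1}\}\le-cr .$$
\end{lemma}
\begin{pff}
Summing out the unmarked vertices of $\Gamma_i$ leaves fields on its marked vertices and a coupling $k_i(\eta)$ between them. This coupling is an even function of the fields. At zero fields it is the sum, over the two arcs, of $\artanh\prod_e\tanh\eta_e$. The arcs cancel at $\eta^*$. So $k_i(\eta^*)=0$, and $w_i=\nabla k_i(\eta^*)$ is nonzero and supported on the edges of $\Gamma_i$.

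What remains is a path of five edges from $a$ to $b$. Its coefficient $\phi$ vanishes if $k_1=0$ or $k_2=0$, so $\phi$ is $k_1k_2$ times a smooth function. At zero fields, $\tanh\phi$ is the product of the hyperbolic tangents of the five couplings, so this smooth function equals $t^3$ at $\eta^*$. This proves the first assertion and gives $B=t^3(w_1w_2^\top+w_2w_1^\top)\ne0$.

The matrix $A+rB$ is the mean of $\Cov(T^\circ\mid a,b)$ under the positive law with $Ea=Eb=0$ and $Eab=r$. It is positive definite because no nonzero combination of the coordinates of $T^\circ$ is a function of $(a,b)$ alone. The bound is uniform in $r$ by compactness.

Now consider the link by itself at $\eta^*$, so that $(a,b)$ is uniform. For an edge $e$, the derivatives of $\phi_1,\phi_2,\phi$ in $\eta_e$ vanish at $\eta^*$. So $E(T_e\mid a,b)$ is constant, and $A_{ej}=\Cov(T_e,T_j)$ for all $j$. Let $e\in\Gamma_1$. This covariance is zero if $j$ is a vertex, by symmetry. It is also zero if $j$ is an edge outside $\Gamma_1$, because at zero fields the edge products on the two sides of a cut vertex are independent. So the edges of $\Gamma_1$ index a diagonal block of $A$, and $\tr(BA^{-1})=2t^3w_1^\top A^{-1}w_2=0$. Finally, the derivative of $\tr\{B(A+rB)^{-1}\}$ in $r$ is minus the squared Frobenius norm of $(A+rB)^{-1/2}B(A+rB)^{-1/2}$, which is at most $-c$.
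\end{pff}

We can now define the true graph $G$. Take two copies of $G_0$, with variables $(a_v)$ and $(b_v)$. Join $a_o$ to $b_o$ by a path $z_0=a_o,z_1,\ldots,z_g=b_o$. All these edges have coupling $\beta$. For each $v\in M$, join $a_v$ to $b_v$ by a link with parameter $\eta^*$. All fields are zero. The false edge will be $e=\{a_o,b_o\}$. Both $G$ and $G+e$ have degree at most $\Delta$, girth at least $g$, and between $q$ and $Cq$ vertices.

We take $q=\lfloor\varepsilon\min(n,p)\rfloor$ for a small constant $\varepsilon$, and add isolated vertices to reach a total of $p$. These factor out of all normalising constants, so we ignore them from now on.

\subsection{The bias of the predictive distribution}

\begin{prop}\label{bias}
Let $\varepsilon$ be small enough and $n=o(p^2)$. If the data come from the distribution just defined then, with high probability, $\delta_e\le-cq/n$. Consequently
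$$\log\BF(G+e,G)\ge cq^2/n-C\log n .$$
\end{prop}
\begin{pff}
{\it Step 1: a functional that detects the links.} For a positive distribution $P$, let
$$F(P)=\corr(z_0,z_g)-\prod_{i=1}^g\corr(z_{i-1},z_i).$$
It vanishes when the binary variables $z_0,\ldots,z_g$ form a Markov chain. It is a bounded function of $\mu_e$ and of the moments $\mu_j$ of the vertices and edges of the path, and it is smooth as long as the vertex means stay away from $\pm1$. By Lemma \ref{linklemma}, the links sum to constants under $P_*$. So $F(P_*)=0$ and, for all $\theta$,
$$F(P_\theta)=\mu_e(\theta)-\mu_e^*+O\Big(\sum_{j\in\rm path}|\mu_j(\theta)-\mu_j^*|\Big).$$
For $j$ in the path, (\ref{parts}) gives $\av{|\mu_j-\mu_j^*|}\le|m_j-\mu^*_j|+N^{-1/2}$. Hence
\begin{equation}\label{step1}
\delta_e=\av{F(P_\theta)}+O_P(n^{-1/2}).
\end{equation}

The differential of $F$ at $P_*$ is integration of $\chi=z_0z_g-t^{g-1}\sum_iz_{i-1}z_i$. Under $P_*$, the variables $a_oa_v$, $b_ob_v$ and $z_{i-1}z_i$, $1\le i\le g$, are independent, and their product is $a_vb_v$. Therefore $E_*a_vb_v=t^gr_v^2$ and
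\begin{equation}\label{sigma}
\sigma_v:=\Cov_*(\chi,a_vb_v)=r_v^2\,\{1-t^{2g}-gt^{2g-2}(1-t^2)\}\ge cr_v^2 .
\end{equation}

{\it Step 2: expansion of $F$.} Let $\eta_v$ and $T^\circ_v$ be the parameter and statistic of the link at $v$. Put
$$Y_v=T_v^\circ-\nabla\Lambda_{a_vb_v}(\eta^*),\qquad y_v(\theta)=E_\theta Y_v=E_\theta\{\nabla\Lambda_{a_vb_v}(\eta_v)-\nabla\Lambda_{a_vb_v}(\eta^*)\}.$$
Under $P_*$ the links are independent given the terminals. So the $Y_v$ are centred and uncorrelated, and their covariances are $H_v=A+t^gr_v^2B$. Put $C_v=H_v^{-1}BH_v^{-1}$. We claim that, for all $\theta$,
\begin{equation}\label{step2}
F(P_\theta)=\frac12\sum_{v\in M}\sigma_v\,y_v^\top C_vy_v+O(\cK^{3/2}).
\end{equation}
We have $|y_v|\le C\min(1,|\eta_v-\eta^*|)$, so Lemma \ref{kl} gives $\sum|y_v|^2\le C\cK$. The claim is therefore trivial when $\cK\ge c$.

Let $\cK$ be small. Then $\sum|\eta_v-\eta^*|^2\le C\cK$ by Lemma \ref{kl}, and $\sum|\phi(\eta_v)|\le C\cK$ by Lemma \ref{linklemma}. By (\ref{link}), the marginal of $P_\theta$ on the two copies and the path is the member $s=1$ of a family
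$$P^{(s)}\propto P^{(0)}\exp\Big\{s\sum_v\phi(\eta_v)a_vb_v\Big\},\qquad0\le s\le1,$$
where $P^{(0)}$ is an Ising distribution on the graph without the links. In that graph each edge of the path is a cut edge, so $F(P^{(0)})=0$. By Pinsker's inequality and the bound on $\sum|\phi(\eta_v)|$, every $P^{(s)}$ is within $C\sqrt\cK$ of the marginal of $P_*$ in total variation. Differentiating $F(P^{(s)})$ in $s$ and integrating, we get
$$F(P_\theta)=\sum_v\phi(\eta_v)\{\sigma_v+O(\sqrt\cK)\}.$$
Taylor's formula and Pinsker's inequality also give $y_v=\{H_v+O(\sqrt\cK)\}(\eta_v-\eta^*)$. Hence
$$\phi(\eta_v)=\tfrac12(\eta_v-\eta^*)^\top B(\eta_v-\eta^*)+O(|\eta_v-\eta^*|^3)=\tfrac12y_v^\top C_vy_v+O(\sqrt\cK\,|\eta_v-\eta^*|^2).$$
Summing over $v$ proves (\ref{step2}).

{\it Step 3: the posterior mean.} Since $\nabla\phi(\eta^*)=0$, the vector $Y_v$ has no term in $a_vb_v$. So $y_v$ is an affine function of the moments $\mu_j$ with $j$ in the model $G$, and the exact identities (\ref{parts}) apply to it. With $\hat y_v=N^{-1}\sum_iY_v(X_i)$, they give
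$$\av{y_v}=\hat y_v+O(1/N),\qquad \Cov_\nu(y_v)=\frac{\av{\Cov_\theta Y_v}}N=\frac{H_v+O(\av{\sqrt\cK})}N .$$
Put $\Xi=\sum_v\sigma_v\tr(C_vH_v)=\sum_v\sigma_v\tr(BH_v^{-1})$. We have
$$\sum_v\sigma_v\hat y_v^\top C_v\hat y_v=\frac1{N^2}\sum_{i,i'}k(X_i,X_{i'}),\qquad k(x,x')=\sum_v\sigma_vY_v(x)^\top C_vY_v(x').$$
The mean of this sum is $n\Xi/N^2$. The kernel $k$ is centred in each argument and bounded by $Cq$. Also $Ek(X_1,X_2)^2\le Cq$, because the $Y_v$ are uncorrelated. So the variance of the sum is at most $C(q^2/n^3+q/n^2)\le C/n$. Replacing $\hat y_v$ by $\av{y_v}$ changes the sum by $O_P(q/n^{3/2})=O_P(n^{-1/2})$.

By Lemma \ref{contraction}, applied to the at most $Cq$ variables of $G$, we have $\av{\cK^2}\le C(q/n)^2$ with high probability. Insert all this in (\ref{step1}) and (\ref{step2}). The posterior means and the posterior covariances of the $y_v$ each contribute $\Xi/2n$, and so
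$$\delta_e=\frac\Xi n+O\big((q/n)^{3/2}\big)+O_P(n^{-1/2}).$$
By Lemma \ref{linklemma}, (\ref{sigma}) and Lemma \ref{base}, $\Xi\le-c\sum r_v^4\le-cq$. None of these constants depends on $\varepsilon$. The second term is at most half of the first in absolute value if $\varepsilon$ is small. The third is negligible, since $q/\sqrt n\to\infty$. This proves the bound on $\delta_e$, and Proposition \ref{bf}(b) gives the bound on the Bayes factor.
\end{pff}

\subsection{No prior on the models removes the bias}

\begin{pff}[Proof of Theorem \ref{transition}(b)]
Fix $\varepsilon$ as in Proposition \ref{bias}, and first let $n\le p$. When $G$ is true with the parameter above, $\log\BF(G+e,G)\ge c_1n$ with high probability, where $c_1>0$ does not depend on $\kappa$. Let $\kappa_0=\min\{\beta_0(2,\Delta,0),\sqrt{c_1/8}\}$.

We compare this with a second admissible pair: the graph $G+e$, with zero fields and all couplings equal to $\kappa$. It is stable by Lemma \ref{hot}, and it has at most $Cn$ variables. Under it, (\ref{hoeffding}) and Proposition \ref{stable} give $\av{\theta_e^2}\to\kappa^2$ in probability. Let $e^{-\Phi}$ be the posterior density of $\theta_e$ in the model $G+e$, so that $\Phi(0)=\log(Z_{G+e}/Z_G)$. Since $\Phi''\le N$,
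$$\Phi(0)\le\Phi(\theta_e)-\theta_e\Phi'(\theta_e)+N\theta_e^2/2 .$$
Take posterior means. The first term is an entropy, so it is at most $\frac12\log(2\pi\mathrm e\av{\theta_e^2})$, and the second equals $-1$. With Lemma \ref{prior}, we get $\log\BF(G+e,G)\le2\kappa^2n\le c_1n/4$ with high probability. The evidence for the edge is thus smaller under the second pair, where it is present, than under the first, where it is absent.

Let $\Pi$ be any prior. If $\Pi(G)\le e^{c_1n/2}\Pi(G+e)$, then under the first pair $\Pi(G\mid X)\le e^{-c_1n/2}$ with high probability. Otherwise, under the second pair, $\Pi(G+e\mid X)\le e^{-c_1n/4}$ with high probability. So selection fails.

It remains to treat $\Pi_{\gamma\log p}$ for $p\le n\le c_\gamma p^2/\log p$. Under the first pair, Proposition \ref{bias} gives $\log\BF(G+e,G)\ge(c/c_\gamma-C)\log p$. This exceeds $(\gamma+1)\log p$ if $c_\gamma$ is small, and then $\Pi(G\mid X)\le1/p$.
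\end{pff}

\section{Conclusion}

Under weak dependence, the conjugate prior does what it was designed to do. It selects the true hierarchical model, decomposable or not, from the smallest possible order of observations, even when the table is almost empty. Above the uniqueness threshold its worst-case sample size jumps from $\log p$ to $p^2/\log p$. A much heavier penalty on the size of the model lowers this to $p$, and no prior on the models lowers it further.

Three limitations should be kept in mind. First, for Ising models with both small degree and short cycles, we have proved the logarithmic rate for $\beta\le\beta_0$ and not for all $\lambda<1$. Only (S2) is missing there. Second, the failure is a worst-case statement, and the parameter of \S6 is specially tuned. Third, we have used a uniform fictive table of fixed weight, and we have not addressed the computation of the posterior.

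\section{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{1.5mm}

Anshu, A., Arunachalam, S., Kuwahara, T. and Soleimanifar, M. (2021). Sample-efficient learning of interacting quantum systems. {\it Nature Physics}, {\bf 17}, 931--935.

Barber, R.F. and Drton, M. (2015). High-dimensional Ising model selection with Bayesian information criteria. {\it Electron. J. Statist.}, {\bf 9}, 567--607.

Bento, J. and Montanari, A. (2009). Which graphical models are difficult to learn? {\it Adv. Neural Inf. Process. Syst.}, {\bf 22}.

Bhattacharyya, A. and Atchad\'e, Y. (2019). Bayesian analysis of high-dimensional discrete graphical models. arXiv:1907.01170.

Bollob\'as, B. (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. {\it European J. Combin.}, {\bf 1}, 311--316.

Brascamp, H.J. and Lieb, E.H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. {\it J. Funct. Anal.}, {\bf 22}, 366--389.

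Bresler, G. (2015). Efficiently learning Ising models on arbitrary graphs. {\it Proc. STOC}, 771--782.

Cao, X., Khare, K. and Ghosh, M. (2019). Posterior graph selection and estimation consistency for high-dimensional Bayesian DAG models. {\it Ann. Statist.}, {\bf 47}, 319--348.

Cordero-Erausquin, D. (2002). Some applications of mass transport to Gaussian-type inequalities. {\it Arch. Ration. Mech. Anal.}, {\bf 161}, 257--269.

Cordero-Erausquin, D. and Klartag, B. (2015). Moment measures. {\it J. Funct. Anal.}, {\bf 268}, 3834--3866.

Dawid, A.P. and Lauritzen, S.L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. {\it Ann. Statist.}, {\bf 21}, 1272--1317.

Diaconis, P. and Ylvisaker, D. (1979). Conjugate priors for exponential families. {\it Ann. Statist.}, {\bf 7}, 269--281.

Dobra, A. and Massam, H. (2010). The mode oriented stochastic search (MOSS) algorithm for log-linear models with conjugate priors. {\it Stat. Methodol.}, {\bf 7}, 240--253.

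Dobrushin, R.L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. {\it Amer. Math. Soc. Transl. Ser. 2}, {\bf 177}, 59--81.

Ghosal, S. (2000). Asymptotic normality of posterior distributions for exponential families when the number of parameters tends to infinity. {\it J. Multivariate Anal.}, {\bf 74}, 49--68.

Goerdt, A. (2001). The giant component threshold for random regular graphs with edge faults. {\it Theoret. Comput. Sci.}, {\bf 259}, 307--321.

Grimmett, G. (2006). {\sl The Random-Cluster Model.} Springer.

Haah, J., Kothari, R. and Tang, E. (2022). Optimal learning of quantum Hamiltonians from high-temperature Gibbs states. {\it Proc. FOCS}, 135--146.

Haughton, D. (1988). On the choice of a model to fit data from an exponential family. {\it Ann. Statist.}, {\bf 16}, 342--355.

Klivans, A. and Meka, R. (2017). Learning graphical models using multiplicative weights. {\it Proc. FOCS}, 343--354.

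Lee, K. and Cao, X. (2021). Bayesian inference for high-dimensional decomposable graphs. {\it Electron. J. Statist.}, {\bf 15}, 1549--1582.

Letac, G. and Massam, H. (2012). Bayes factors and the geometry of discrete hierarchical loglinear models. {\it Ann. Statist.}, {\bf 40}, 861--890.

Liu, Jinnan and Massam, H. (2006). The conjugate prior for discrete hierarchical log-linear models. arXiv preprint.

Liu, Jingcheng, Sinclair, A. and Srivastava, P. (2019). Fisher zeros and correlation decay in the Ising model. {\it J. Math. Phys.}, {\bf 60}, 103304.

Massam, H., Liu, J. and Dobra, A. (2009). A conjugate prior for discrete hierarchical log-linear models. {\it Ann. Statist.}, {\bf 37}, 3431--3467.

Neyman, J. and Scott, E.L. (1948). Consistent estimates based on partially consistent observations. {\it Econometrica}, {\bf 16}, 1--32.

Santhanam, N. and Wainwright, M.J. (2012). Information-theoretic limits of selecting binary graphical models in high dimensions. {\it IEEE Trans. Inform. Theory}, {\bf 58}, 4117--4134.

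Vuffray, M., Misra, S., Lokhov, A.Y. and Chertkov, M. (2016). Interaction screening: efficient and sample-optimal learning of Ising models. {\it Adv. Neural Inf. Process. Syst.}, {\bf 29}.

Weitz, D. (2006). Counting independent sets up to the tree threshold. {\it Proc. STOC}, 140--149.

}

\section{Appendix}
\subsection{Proof of Lemma \ref{hot}}

Constants here depend only on $\ell,\Delta,h_0$. Let $\theta^0$ be $\theta^*$ with its interactions set to zero, and let $E_0$ be the expectation under the product measure $P_{\theta^0}$. We use the inductive form of the cluster expansion (Dobrushin, 1996).

For $u\in\mathbb C^{J^*}$ with $\|u\|_\infty\le\epsilon$, put $f_k=e^{u_kT_k}-1$, so that $|f_k|\le2\epsilon$. For $W\subseteq V$ put $Z(W)=E_0\prod_{S(k)\subseteq W}(1+f_k)$. Let $S\subseteq W$ with $|S|\le\Delta+1$, and let $\varphi$ be a function of $x_S$. Expanding the product and using independence,
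\begin{equation}\label{cluster}
E_0\Big[\varphi\prod_{S(k)\subseteq W}(1+f_k)\Big]=\sum_\Gamma E_0\Big[\varphi\prod_{k\in\Gamma}f_k\Big]\,Z\Big(W\setminus\big(S\cup\textstyle\bigcup_{k\in\Gamma}S(k)\big)\Big).
\end{equation}
Here $\Gamma$ runs over the sets of indices with supports in $W$, each of which is joined to $S$ by a chain of overlapping supports from $\Gamma$. At most $C^i$ such sets have size $i$. Take $S=\{v\}$ and $\varphi=1$. If $\epsilon$ is small, induction on $|W|$ gives $Z(W)\neq0$ and
$$|Z(W)/Z(W\setminus v)-1|\le\sum_{i\ge1}(2^{\Delta+2}C\epsilon)^i\le1/2 .$$
Taking $W=V$ and $\varphi=T_j$ in (\ref{cluster}) then shows that $\mu_j(\theta^0+u)$ is holomorphic and bounded by $C$ for $j\in\cJ$. If $\beta\le\epsilon/4$, Cauchy's estimates give (S1), and also $\|\{H_*-H(\theta^0)\}u\|_\infty\le C\beta\|u\|_\infty$.

It remains to prove that $\|u\|_\infty\le C\|H(\theta^0)u\|_\infty$ for real $u$. Let $f=u\cdot T$ and let $f-E_0f=\sum_Df_D$ be its orthogonal (Hoeffding) decomposition under $P_{\theta^0}$. Only sets $D$ of the model occur. Up to a constant, $f_D$ is a combination of the $T_k$ with $S(k)\subseteq D$, with coefficients at most $C\|f_D\|_2$. All these $k$ are in $J^*$, because the model is hierarchical. So
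$$\|f_D\|_2^2=\Cov_0(f,f_D)\le C\|f_D\|_2\,\|H(\theta^0)u\|_\infty .$$
Each $u_j$ is the sum of the coefficients of $T_j$ in boundedly many $f_D$, which gives the bound. So (S2) holds when $\beta$ is small.\hfill$\Box$

\subsection{Proof of Lemma \ref{unique}}

Let $G$ be the true graph. Write $\theta=(h,\Theta)$, where $h$ is the vector of fields and $\Theta$ is the symmetric matrix of couplings, supported on the edges of $G$. For matrices put $\|M\|=\max_u\sum_v|M_{uv}|$, and put $\|\theta\|=\max(\|h\|_\infty,\|\Theta\|)$. Note that $\|\Theta^*\|\le\Delta\beta\le2$. In Steps 1, 3 and 4, constants depend only on $\lambda$ and $h_0$, and not on $\Delta$.

\vspace{2mm}
\noindent{\it Step 1: a complex neighbourhood, and (S1).} We use the recursion of Weitz (2006), extended to complex parameters as in Liu, Sinclair and Srivastava (2019). Choose $\epsilon\in(0,1/4]$ with $\lambda<\cos2\epsilon$, and put $2r_0=\epsilon(1-\lambda/\cos2\epsilon)$. Let $\theta$ be complex with $\|\theta-\theta^*\|\le r_0$.

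By a derived model we mean the model on a subset $W\subseteq V$ with couplings $\Theta$ and fields $\tilde h_v=h_v+\sum_{u\notin W}s_{uv}\Theta_{uv}$, where $s_{uv}\in\{-1,0,1\}$. Conditional distributions are of this form. Let $Z_v^\pm$ be the partition function restricted to $x_v=\pm1$. We claim that $Z_v^\pm\ne0$ and $Z_v^+/Z_v^-=e^{2\eta_v}$, where the effective field $\eta_v$ is holomorphic in $\theta$ and $|\mathrm{Im}\,\eta_v|\le2\epsilon$. We also claim that $|\mathrm{Im}\,\eta_v|\le\epsilon$ if $v$ has fewer than $\Delta$ neighbours in $W$. These claims imply $Z^+_v+Z_v^-\ne0$.

We use induction on $|W|$. Let $u_1,\ldots,u_k$ be the neighbours of $v$ in $W$. Changing the value of $x_v$ seen by these neighbours from $-1$ to $1$, one at a time, gives
\begin{equation}\label{weitz}
\eta_v=\tilde h_v+\sum_{i=1}^kF(\Theta_{vu_i},\eta_i),\qquad F(y,\eta)=\frac12\int_{-y}^{y}\tanh(\eta+s)\,ds .
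\end{equation}
Here $\eta_i$ is the effective field at $u_i$ in the derived model on $W\setminus v$ in which $s_{vu_l}$ is $1$ for $l<i$, $0$ for $l=i$ and $-1$ for $l>i$. By induction, $|\mathrm{Im}\,\eta_i|\le\epsilon$. Since $|\tanh z|\le1$ for $|\mathrm{Im}\,z|\le\pi/4$, we have $|\partial_yF|\le1$. For real $y$ and $|\mathrm{Im}\,\eta|\le\epsilon$,
\begin{equation}\label{contract}
|\partial_\eta F|=\Big|\frac{\sinh2y}{\cosh2\eta+\cosh2y}\Big|\le\frac{\tanh|y|}{\cos(2\,\mathrm{Im}\,\eta)} .
\end{equation}
Comparing each term of (\ref{weitz}) with the real number $F(\Theta^*_{vu_i},\mathrm{Re}\,\eta_i)$, we get $|\mathrm{Im}\,\eta_v|\le2r_0+k\epsilon\tanh\beta/\cos2\epsilon$. This proves the claims.

All conditional probabilities $(1\pm\tanh\eta_v)/2$ have modulus at most $1$. So $\mu_j$ is holomorphic on the ball, with $|\mu_j|\le2^{|S(j)|}$. The ball contains $\{\|\theta-\theta^*\|_\infty\le r_0/\Delta\}$, and Cauchy's estimates give (S1).

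\vspace{2mm}
\noindent{\it Step 2: (S2) for fixed $\Delta$ and large $g$.} In this step $o(1)$ refers to $g\to\infty$, uniformly over the graphs and the real $\theta$ in the ball. For such $\theta$, (\ref{contract}) shows that the recursion contracts by the factor $\lambda+r_0<1$ at vertices with fewer than $\Delta$ neighbours. So changing the fields beyond distance $R$ from such a vertex changes its effective field by at most $C(\lambda+r_0)^R$.

For an edge $uv$, write the two-way marginal of $P_\theta$ as a multiple of $\exp(h'_{uv}x_u+h'_{vu}x_v+\Theta'_{uv}x_ux_v)$. Conditioning on $x_v=\pm1$ gives
$$h'_{uv}\pm\Theta'_{uv}=\eta^\pm\pm\Theta_{uv},$$
where $\eta^\pm$ are effective fields at $u$ in derived models on $V\setminus v$ with $s_{vu}=0$. These two models, and the one used for $u$ in (\ref{weitz}), differ only at the other neighbours of $v$. Those are at distance at least $g-2$ from $u$ in $G-v$. So the three effective fields agree up to $o(1)$, and
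$$\Theta_{uv}=\Theta'_{uv}+o(1),\qquad h_v=\artanh\mu_v-\sum_{u\sim v}F(\Theta'_{uv},h'_{uv})+o(1).$$

Thus $\theta=\Psi(\mu(\theta))+e(\theta)$ with $\|e\|_\infty=o(1)$. Each coordinate of $\Psi$ depends on boundedly many moments of the model. Its first two derivatives are bounded, because the two-way marginal probabilities are bounded below. By (S1), the second directional derivatives of $e$ near $\theta^*$ are bounded independently of $g$. A small function with bounded second derivative has a small first derivative. So $u=D\Psi\,H_*u+o(1)$ for $\|u\|_\infty=1$, and (S2) follows for large $g$.

\vspace{2mm}
\noindent{\it Step 3: a matrix inequality.} Let $\Delta$ be so large that $\Delta\beta\le\lambda'=(1+\lambda)/2$. Let $D$ be diagonal with entries in $[1,C]$, and put $K=D-\Theta^*$ and $S=K^{-1}$. Then $K\succeq(1-\lambda')I$ and $\|S\|\le C$. Write $[R]$ for the restriction of a matrix $R$ to the diagonal and the edges of $G$. We claim that, for symmetric $M=[M]$,
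\begin{equation}\label{matrix}
\|M\|\le C\|[SMS]\| .
\end{equation}

Let $|\cdot|_2$ denote the largest Euclidean norm of a row. Put $R=SMS$ and $Q=RKR\succeq0$, and let $v$ maximise $Q_{vv}$. Then $|Q_{uv}|\le Q_{vv}$ for all $u$, and $Q_{vv}\ge(1-\lambda')|R|_2^2$. Since $QK=RM$,
$$(1-\lambda')^2|R|_2^2\le(1-\lambda')Q_{vv}\le(QK)_{vv}=(RM)_{vv}\le|[R]|_2\,|M|_2 .$$
Also $M=KRK$ gives $|M|_2\le\|K\|^2|R|_2$. Therefore
\begin{equation}\label{rows}
|M|_2\le C\,|[SMS]|_2 .
\end{equation}

To pass to row sums, write $S=D^{-1}+A$. The matrix $A=S\Theta^*D^{-1}$ is symmetric, with $\|A\|\le C$ and entries at most $C/\Delta$. Put $M_0=D[R]D$ and $M_1=M-M_0$. Then
$$[SM_1S]=-[AM_0D^{-1}+D^{-1}M_0A+AM_0A],$$
and the entries of this matrix are at most $C\|M_0\|/\Delta$. Its rows have at most $\Delta+1$ nonzero entries, so (\ref{rows}) gives $|M_1|_2\le C\|M_0\|/\sqrt\Delta$. By the Cauchy--Schwarz inequality, $\|M_1\|\le C\|M_0\|\le C\|[R]\|$. This proves (\ref{matrix}).

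\vspace{2mm}
\noindent{\it Step 4: (S2) for large $\Delta$.} Let $\bar x=(\mu_v)$ and $\Sigma$ be the mean and covariance of $x$ under $P_\theta$. Consider the error in the mean-field equation,
$$e_v(\theta)=\artanh\bar x_v-h_v-(\Theta\bar x)_v .$$
By (\ref{weitz}) and $|F(y,\eta)|\le|y|$, it is holomorphic and bounded by $C$ on the ball of Step 1. Let $\theta$ be real and in the ball of half the radius. The vector $\Sigma a$ is the derivative of $\bar x$ along the field $a$, so Cauchy's estimate gives $\|\Sigma\|\le C$. We also have $\bar x_v=E_\theta\tanh(h_v+(\Theta x)_v)$, where the argument is bounded by $C$. Taylor's formula gives
$$|e_v|\le C\Var_\theta(\Theta x)_v\le C\sum_u\Theta_{uv}^2 .$$

Let $\dot\theta=(\dot h,\dot\Theta)$ be real with $\|\dot\theta\|=1$, and let $\|a\|_\infty\le1$. Consider $e_v(\theta^*+t\dot\theta+s(a,0))$ as a function of real $s,t$ with $|s|,|t|\le r_0/4$. It is bounded by $C(\Delta^{-1}+t^2)$, and its derivatives of order up to three are bounded by $C$. Difference quotients with steps $t=\Delta^{-1/2}$ and $s=\Delta^{-1/4}$ show that, at the origin,
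\begin{equation}\label{interp}
|\partial_se_v|+|\partial_te_v|+|\partial_s\partial_te_v|\le C\Delta^{-1/4}.
\end{equation}

Let dots denote derivatives in $t$ at the origin. Put $D=\mathrm{diag}\{1/(1-\bar x_v^2)\}$, $K=D-\Theta$, $S=K^{-1}$ and $\mathcal E=K\Sigma-I$. Then $\partial_se=\mathcal Ea$. Since $a$ is arbitrary, (\ref{interp}) gives $\|\mathcal E\|+\|\dot{\mathcal E}\|\le C\Delta^{-1/4}$. The matrix $M=-\dot K=\dot\Theta-\dot D$ is symmetric, with $M=[M]$ and $\|M\|\le C$. Differentiating $\Sigma=S(I+\mathcal E)$ gives $\|\dot\Sigma-SMS\|\le C\Delta^{-1/4}$. By (\ref{matrix}),
$$\|\dot\Theta\|\le\|M\|\le C\|[\dot\Sigma]\|+C\Delta^{-1/4}.$$
Also $\partial_te=K\dot{\bar x}-\dot h-\dot\Theta\bar x$, so $\|\dot h\|_\infty\le C\|\dot{\bar x}\|_\infty+\|\dot\Theta\|+C\Delta^{-1/4}$. The entries of $\dot{\bar x}$ and $[\dot\Sigma]$ are at most $3\|H_*\dot\theta\|_\infty$. Hence
$$1=\|\dot\theta\|\le C\Delta\|H_*\dot\theta\|_\infty+C\Delta^{-1/4}.$$
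Since $\|\dot\theta\|_\infty\le\|\dot\theta\|$, this gives (S2) for all graphs when $\Delta\ge\Delta_0(\lambda,h_0)$. Step 2 covers the finitely many smaller values of $\Delta$ when $g$ is large.\hfill$\Box$

\subsection{Proof of Lemma \ref{quadratic}}

Vectors are indexed by $J^*$, and $\|\cdot\|_2$ is the norm of $L^2(P_*)$. Let $\mathcal V$ be the span of the constant and the $T_j$, $j\in J^*$. Since $H_*\succeq cI$,
\begin{equation}\label{sup}
\|f\|_\infty\le C\sqrt p\,\|f\|_2\qquad\mbox{for }f\in\mathcal V .
\end{equation}
Let $\bar L=\av{P_\theta}/P_*$ be the predictive density, and let $f_0=(m-\mu^*)^\top H_*^{-1}(T-\mu^*)$. By (\ref{parts}), the orthogonal projection of $\bar L$ on $\mathcal V$ is $1+f_0$. We will show that
\begin{equation}\label{goal}
E_*|\bar L-1-f_0|=O_P(p/N).
\end{equation}

\noindent{\it Step 1: $\log\bar L$ is uniformly close to $\mathcal V$.} With high probability, Lemma \ref{contraction} gives $\av\cK\le Cp/N$. Corollary \ref{tails} then applies, and it gives $\av{1/w}\le C$. The inequality of Brascamp and Lieb (1976) states that $\Cov_\nu(\theta)\preceq\av{(\nabla^2U)^{-1}}$. By Lemma \ref{kl}, this is at most $(C/N)I$.

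So, for each cell $x$, the variable $\xi=(\theta-\av\theta)\cdot(T(x)-\mu^*)$ is centred and log-concave under $\nu$, with variance at most $Cp/N=o(1)$. A log-concave variable has exponential tails on the scale of its standard deviation, so $\log\av{e^\xi}\le Cp/N$. Now $\log(P_\theta/P_*)=(\theta-\theta^*)\cdot(T-\mu^*)-\cK$ with $\cK\ge0$. Together with Jensen's inequality, this gives
$$0\le\zeta:=\log\bar L-\av{\log(P_\theta/P_*)}\le\log\av{e^\xi}+\av\cK\le Cp/N .$$
Hence $\bar L=e^{f_0+\zeta+f}$ for some $f\in\mathcal V$.

\vspace{2mm}
\noindent{\it Step 2: the size of $f_0$.} We have $f_0(x)=N^{-1}\sum_ik(X_i,x)+O(p/N)$, where $k(x',x)=(T(x')-\mu^*)^\top H_*^{-1}(T(x)-\mu^*)$. For fixed $x$, the terms $k(X_i,x)$ are centred, bounded by $Cp$, and have variance at most $Cp$. So $E\exp(|f_0(x)|\sqrt{N/p})\le C$. On the event of Step 1,
$$\epsilon^2:=E_*[e^{-f_0}(e^{f_0+\zeta}-1-f_0)^2]\le CE_*[(f_0^2+p/N)^2e^{3|f_0|}].$$
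By Fubini's theorem and Markov's inequality, $\epsilon=O_P(p/N)$ and $E_*e^{f_0}=O_P(1)$. By (\ref{sup}), $\|f_0\|_\infty=O_P(p/\sqrt N)=o_P(\sqrt{\log p})$.

\vspace{2mm}
\noindent{\it Step 3: the size of $f$.} Put $s^2=E_*[e^{f_0}f^2]$. By (\ref{sup}), with high probability $\|f\|_\infty\le C\sqrt p\,e^{\|f_0\|_\infty/2}s\le p^{2/3}s$. The projection property gives $E_*[\bar Lf]=E_*[(1+f_0)f]$. Using $(e^y-1)y\ge y^2/(1+|y|)$ and the Cauchy--Schwarz inequality, we obtain
$$\frac{s^2}{1+p^{2/3}s}\le E_*[e^{f_0+\zeta}(e^f-1)f]=E_*[(1+f_0-e^{f_0+\zeta})f]\le\epsilon s .$$
Since $p^{2/3}\epsilon\to0$ in probability, with high probability $s\le2\epsilon$ and $\|f\|_\infty\le1$. Then
$$E_*|\bar L-1-f_0|\le CE_*[e^{f_0}|f|]+E_*|e^{f_0+\zeta}-1-f_0|\le C\epsilon\,(E_*e^{f_0})^{1/2},$$
which is (\ref{goal}).

\vspace{2mm}
\noindent{\it Step 4: the discrepancies.} By (\ref{goal}), $\av{\mu_j}-\mu_j^*=E_*[f_0T_j]+O_P(p/N)$ uniformly in $j\in\cJ$. Let $\varphi_j$ be the projection of $T_j-\mu_j^*$ on $\mathcal V$. It is centred, it has variance at most $1$, and it is bounded by $C\sqrt p$. Moreover $E_*[f_0T_j]=N^{-1}\sum_i\varphi_j(X_i)+O(\sqrt p/N)$. By Bernstein's inequality and a union bound, these quantities are all at most $C\sqrt{\log p/N}$ in absolute value, with high probability. Since $p/N=o(\sqrt{\log p/N})$, the lemma follows from (\ref{hoeffding}).\hfill$\Box$

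\end{document}
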